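\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[A short proof of infinite time bubbling]{A short proof of infinite time bubbling for the $SU(2)$ Yang-Mills heat flow on $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Sire, Wei and Zheng that the Yang-Mills heat flow on $\R^4\times SU(2)$ has a solution with $H^1$ initial datum which blows up in infinite time, at an exponential rate and at a prescribed point, and converges to the BPST instanton elsewhere. The datum is an explicit twisted instanton--anti-instanton pair. The maximum principle and two energy identities replace the gluing construction. The proof also gives the exact exponent of the rate, and an expansion whose error tends to zero uniformly up to the blow-up point.
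\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to look for Yang-Mills connections is to follow the gradient flow of the energy. In dimension four the energy is scale invariant, and it may concentrate at a point along the flow. This paper gives a short and self-contained construction of such a solution.

A connection on $\R^4\times SU(2)$ is an $su(2)$-valued $1$-form $A$. It has covariant derivative $D_A=d+A$, curvature $F_A=dA+A\wedge A$ and energy $YM(A)=\frac12\int|F_A|^2dx$. The Yang-Mills heat flow is
\begin{equation}\label{YM}
\frac{\partial A}{\partial t}=-D_A^*F_A .
\end{equation}
It commutes with time-independent gauge transformations, which act by $S(A)=SAS^{-1}-dS\,S^{-1}$. See \cite{DK} for background.

\medskip
{\bf Long time behavior of the flow.}
Struwe \cite{Struwe} constructed weak solutions on closed four-manifolds, and Schlatter \cite{Schlatter} described their bubbling. Schlatter, Struwe and Tahvildar-Zadeh \cite{SST} used barriers to prove global existence for $SO(4)$-equivariant connections on a ball, where the boundary condition can force concentration in infinite time; see also \cite[Chapter 4]{W14}. Waldron \cite{W19} excluded finite time singularities in general. On $\R^4$, infinite time bubbling at a given point is the main theorem of Sire, Wei and Zheng \cite[Theorem 1]{SWZ}, whose argument is an inner-outer gluing scheme. Solutions driven by slowly decaying data are studied in \cite{SWZZ}. For the closely related $2$-equivariant harmonic map flow, Jeong and Kim \cite{JK} obtain exponential rates by modulation analysis.

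Identify $\R^4$ with the quaternions $\mathbb H$, $SU(2)$ with the unit quaternions and $su(2)$ with $\Im\mathbb H$. The BPST instanton \cite{BPST} of scale $\mu$ and its mirror image, the anti-instanton, are
$$
B_\mu=\Im\left(\frac{x}{\mu^2+|x|^2}\,d\bar x\right),\qquad
\bar B_\mu=\Im\left(\frac{\bar x}{\mu^2+|x|^2}\,dx\right).
$$
Let $\eta_0$ be a smooth function equal to $1$ on $(-\infty,1)$ and to $0$ on $(2,\infty)$.

\begin{theorem}\label{main}
For every $q\in\R^4$ there are a smooth connection $A_0\in H^1(\R^4)$ and a smooth function $\mu(t)>0$ such that the solution $A$ of \eqref{YM} with datum $A_0$ is smooth on $\R^4\times[0,\infty)$ and behaves as follows when $t\to+\infty$.
\begin{enumerate}
\item $\dot\mu/\mu\to-4$, so that $\mu(t)=e^{-(4+o(1))t}$.
\item For a time-independent gauge transformation $S$, smooth on $\R^4\setminus\{q\}$,
$$
S(A)=B_1(x-q)+\frac{\mu(t)^2}{|x-q|^2}\;i\,B_{\mu(t)}(x-q)\,i^{-1}+\psi(x,t),
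$$
where $\|\psi(\cdot,t)\|_{L^\infty(\R^4)}+\|\nabla\psi(\cdot,t)\|_{L^2(\R^4)}\to0$.
\item $\mu(t)A(q+\mu(t)y,t)\to\bar B_1(y)$ locally uniformly and in $H^1_{loc}(\R^4)$.
\end{enumerate}
In particular, with $\xi(t)\equiv q$,
\begin{equation}\label{form}
S(A)=B_1(x-q)+\eta_0\left(\frac{|x-q|}{\sqrt{\mu(t)}}\right)B_{\mu(t)}(x-\xi(t))+\varphi(x,t),
\end{equation}
where $\varphi\to0$ uniformly on $\{|x-q|\ge\delta\}$ for every $\delta>0$.
\end{theorem}

The last assertion, together with the exponential decay of $\mu$, is the statement of \cite[Theorem 1]{SWZ}. Since $\varphi$ is only required to be small away from $q$, formula \eqref{form} alone does not say what happens at $q$. Items (2) and (3) supply this. Note that the bubble has the orientation opposite to that of $B_1$, and that $S$ does not extend across $q$. Both features come from topology: an $H^1$ connection has charge zero and $B_1$ does not, so the opposite charge has to concentrate at $q$ unless energy escapes to spatial infinity.

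The scheme of \cite{SWZ} imposes no symmetry. Our example is not $SO(4)$-equivariant either, but it is invariant under a smaller group, and we make no claim about data without symmetry. The separate theorem of \cite{SWZ} on bubble towers is not treated here.

\medskip
{\bf The main ideas and their origin.}
We place a small anti-instanton at the center of a large instanton, rotated in $su(2)$ by the angle $\pi$. The flow reduces to a system for two radial functions $u$ and $v$. This reduction and these twisted pairs appear in Friedan \cite{Friedan}, whose leading order calculation on $\mathbb S^4$ indicates that the pair shrinks when the angle is $\pi$. As reported in \cite[Section 1.3]{Tribe}, Waldron \cite{W14}, drawing on Parker \cite{Parker}, also proposed that $SU(2)$-equivariant boundary conditions force infinite time singularities on $\mathbb S^4$. The twist matters: Tribe \cite{Tribe} proved that untwisted pairs on $\mathbb S^4$ flow to the flat connection.

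Our starting observation is that $(u+2v)/3$ and $(u-2v)/3$ are both subsolutions of the scalar $SO(4)$-equivariant equation. Static instantons are therefore barriers, and they keep the two bubbles apart for all time. On the inner side, the maximum principle then bounds one half of the curvature, and this determines the shape and the speed of the small bubble. Estimating one half of the curvature separately is an idea of Waldron \cite{W16}. On the outer side, the scale of the limit is fixed by the monotonicity of $\int|x|^2|F_A|^2$, a case of his weighted energy identity \cite{W19}. We derive the versions we need, so the proof relies only on standard parabolic theory \cite{LSU}. It uses no non-degeneracy theorem, modulation equations or correction terms.

\section{The ansatz}

\subsection{BPST instantons and the reduced system.}
Let $r=|x|$, $s=\log r$ and $g=x/r$. Throughout, \emph{a prime denotes $\partial_s=r\partial_r$}. Write
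$$
\omega=g\,d\bar g=\sigma_1i+\sigma_2j+\sigma_3k .
$$
The forms $ds,\sigma_1,\sigma_2,\sigma_3$ are orthogonal and have length $1/r$. Since $d\omega=-\omega\wedge\omega$, we have $d\sigma_1=-2\sigma_2\wedge\sigma_3$ and its cyclic permutations. For a pair $f=(u,v)$ of radial functions put
$$
\cA[f]=u\,\sigma_1i+v\,(\sigma_2j+\sigma_3k),\qquad |f|^2=u^2+2v^2 .
$$
Inner products and gradients in the $(u,v)$-plane refer to this norm. We have
\begin{equation}\label{size}
|\cA[f]|=|f|/r,\qquad |\nabla\cA[f]|\le C(|f|+|f'|)/r^2 .
\end{equation}
Let $e_\pm=(1,\pm1)$, so that $\cA[e_+]=\omega$ and $\cA[e_-]=i\omega i^{-1}$. Let
$$
Q_\mu=\frac{r^2}{\mu^2+r^2},\qquad\text{so that}\quad Q_\mu'=2Q_\mu(1-Q_\mu),\qquad B_\mu=Q_\mu\omega,\qquad \bar B_\mu=Q_\mu\,\bar g\,dg .
$$
For a scalar function $h$, the gauge transformation $\bar g$ acts by
\begin{equation}\label{flip}
\bar g(h\omega)=(1-h)\,\bar g\,dg .
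\end{equation}
Thus $Q_\mu e_+$ represents the instanton, and $(1-Q_\mu)e_-$ represents the anti-instanton in a singular gauge.

The curvature of $\cA[f]$ is
\begin{align*}
F={}&ds\wedge\big(u'\sigma_1i+v'\sigma_2j+v'\sigma_3k\big)-2(u-v^2)\,\sigma_2\wedge\sigma_3\,i\\
&-2v(1-u)\,(\sigma_3\wedge\sigma_1\,j+\sigma_1\wedge\sigma_2\,k).
\end{align*}
Hence $YM=2\pi^2\int_\R\cE\,ds$, where
$$
\cE=\tfrac12r^4|F|^2=\tfrac12|f'|^2+V(f),\qquad V(f)=2(u-v^2)^2+4v^2(1-u)^2 .
$$
Also $\|\cA[f]\|_{L^2}^2=2\pi^2\int_\R r^2|f|^2ds$. The gradient flow within this class is therefore $r^2f_t=f''-\nabla V(f)$, that is,
\begin{equation}\label{sys}
\begin{aligned}
r^2u_t&=u''-4(u-v^2)+8v^2(1-u),\\
r^2v_t&=v''+4v(u-v^2)-4v(1-u)^2 .
\end{aligned}
\end{equation}

We use two consequences of \eqref{sys}, both checked in the Appendix. First, put $G(h)=4h(1-h)(1-2h)$. The functions $a=(u+2v)/3$ and $b=(u-2v)/3$ satisfy
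\begin{equation}\label{sub}
\begin{aligned}
r^2a_t&=a''-G(a)-\tfrac4{27}(u-v)^2(9-2u+2v),\\
r^2b_t&=b''-G(b)-\tfrac4{27}(u+v)^2(9-2u-2v).
\end{aligned}
\end{equation}
Both $Q_\mu$ and $1-Q_\mu$ solve $h''=G(h)$. Second, define
\begin{equation}\label{mdef}
m_1=\frac{u'+2(u-v^2)}{r^2},\qquad m_2=\frac{v'+2v(1-u)}{r^2}.
\end{equation}
Up to a constant, these are the components in an orthonormal frame of the half of $F$ that vanishes for anti-instantons. They satisfy
\begin{equation}\label{ft}
u_t=m_1'+4vm_2,\qquad v_t=m_2'+2um_2+2vm_1
\end{equation}
and, with $\Delta$ the Laplacian of $\R^4$,
\begin{equation}\label{meq}
\partial_tm_1=\Delta m_1-\frac{W_1}{r^2}m_1+4m_2^2,\qquad
\partial_tm_2=\Delta m_2-\frac{W_2}{r^2}m_2+4m_1m_2,
\end{equation}
where $W_1=8v^2$ and $W_2=4(u^2+v^2)$.

\subsection{The initial datum.}
Fix a smooth function $0\le\chi\le1$ with $\chi=1$ for $r\le\frac14$ and $\chi=0$ for $r\ge\frac12$. For small $\eps>0$ set
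$$
f_0=\chi(r)(1-Q_\eps)\,e_-+\chi(1/r)\,Q_{1/\eps}\,e_+,\qquad
S=e^{i\pi\chi/2}g,\qquad A_0=S^{-1}(\cA[f_0]).
$$
By \eqref{flip}, $A_0=\bar B_\eps$ for $r\le\frac14$ and $A_0=(1-Q_{1/\eps})\bar g\,dg$ for $r\ge4$. So $A_0$ is smooth on $\R^4$, $\nabla^nA_0=O(r^{-3-n})$ at infinity, and $D_{A_0}^*F_{A_0}$ has compact support. In particular $A_0\in H^1(\R^4)$.

\begin{lemma}\label{local}
There is a solution $A=A_0+\phi$ of \eqref{YM} on an interval $[0,T)$, where $\phi$ is a smooth curve in the Schwartz space with $\phi(0)=0$. If $T<\infty$, then $\phi$ is unbounded. Moreover $S(A)=\cA[f]$, where $f$ solves \eqref{sys}.
\end{lemma}

\begin{proof}
Consider the Donaldson-De Turck system \cite{DK,Struwe}
\begin{equation}\label{DT}
\partial_tA=-D_A^*F_A-D_AD_A^*\phi,\qquad\phi(0)=0 .
\end{equation}
It reads $\phi_t=\Delta\phi+P_1(x,\phi)\nabla\phi+P_2(x,\phi)\phi-D_{A_0}^*F_{A_0}$, where the $P_l$ are polynomials in $\phi$ whose coefficients are bounded together with all their derivatives. This semilinear heat equation has a unique maximal solution in the space of bounded $C^1$ forms with bounded gradient. As long as $\phi$ is bounded, it solves a linear system with bounded coefficients and a compactly supported source. This gives the smoothness, the rapid decay and the continuation criterion.

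Let $\beta$ be a unit quaternion, let $\alpha$ be $j$ or $e^{i\theta}$, and let $\Phi(x)=\alpha x\beta$. Then $\Phi^*\omega=\alpha\omega\bar\alpha$. Consider the maps $X\mapsto\bar\alpha(\Phi^*X)\alpha$ on $\Im\mathbb H$-valued forms on $\R^4\setminus\{0\}$. The $\beta$'s act transitively on spheres. Conjugation by the $\alpha$'s fixes no non-zero vector of $\Im\mathbb H$, and commutes only with the matrices $\operatorname{diag}(u,v,v)$. So the only invariant function is $0$, and the invariant $1$-forms are exactly the $\cA[f]$.

In the gauge of $A$, these symmetries act by $\Phi^*$ followed by the gauge transformation $S^{-1}\bar\alpha\,(S\circ\Phi)$. This equals $\beta$ if $\alpha=e^{i\theta}$, and $\bar g\,e^{-i\pi\chi}g\beta$ if $\alpha=j$. In both cases it is constant near $0$ and near infinity, hence smooth. The symmetries fix $A_0$ and preserve \eqref{DT}, so by uniqueness they fix $A(t)$. Therefore $S(A)=\cA[f]$, and the invariant function $D_A^*\phi$ vanishes, so $A$ solves \eqref{YM}. Finally, $D_A^*F_A$ is invariant, so it equals the gradient of $YM$ within the invariant class. This gives \eqref{sys}.
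\end{proof}

Since $|f-f_0|=r|\phi|$, the map $t\mapsto f(\cdot,t)$ is continuous in $L^\infty$. The same holds for $m_1$ and $m_2$, which are components of the curvature. Uniformly on compact subintervals of $[0,T)$,
\begin{equation}\label{ends}
f\to e_-\ \text{ as }r\to0,\qquad f\to e_+\ \text{ as }r\to\infty,\qquad \cE=O(\min(r^4,r^{-4})).
\end{equation}

\subsection{Two linear estimates.}
The first is the interior gradient estimate for the heat equation \cite{LSU}, valid in any dimension and for weak solutions. If $|z|\le\gamma$ and $|z_t-\Delta z|\le K$ on $\{|y-x|<\rho\}\times(t-\rho^2,t]$, then
\begin{equation}\label{grad}
|\nabla z(x,t)|\le C(\gamma/\rho+K\rho).
\end{equation}
It applies to \eqref{sys} because $r^{-2}\partial_s^2$ is the radial Laplacian of $\R^2$. The second is a maximum principle on the punctured ball of $\R^4$.

\begin{lemma}\label{MP}
Let $\delta\le1$, and let $z$ be smooth and bounded on $\{0<r\le\delta\}\times[t_1,t_2]$. Suppose that $|z_t-\Delta z+Wz|\le K$ with $W\ge0$, and that $|z|\le\gamma$ at $r=\delta$. Then
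$$
|z|\le\gamma+K\delta^2/8+2e^{t_1-t}\sup|z(\cdot,t_1)| .
$$
\end{lemma}

\begin{proof}
Compare $\pm z$ with the supersolution
$$
\gamma+K(\delta^2-r^2)/8+(2-r^2)e^{t_1-t}\sup|z(\cdot,t_1)|+\tau r^{-2},
$$
and let $\tau\downarrow0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The inner problem.}
In the unit ball the solution stays close to an anti-instanton.

\begin{prop}\label{inner}
If $\eps$ is small enough, then $T=\infty$, $u\ge0$ and $u+2|v|\le3$. For each $t$ there is exactly one $\mu(t)\in(0,1)$ with $v(\mu(t),t)=-\frac12$, and $\mu$ is smooth. For $0<r\le1$ and $t>0$,
\begin{gather}
|m_1|+|m_2|\le C,\qquad |\dot\mu|/\mu\le C(1+t^{-1/2}),\label{mbound}\\
|f-(1-Q_\mu)e_-|+\big|\big(f-(1-Q_\mu)e_-\big)'\big|\le Cr(r+\mu).\label{profile}
\end{gather}
\end{prop}

We prove this in Section \ref{s:inner}. Outside that section, such an $\eps$ is fixed and constants may depend on it.

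\subsection{The outer problem.}
Away from the origin the solution converges to an instanton.

\begin{prop}\label{outer}
As $t\to\infty$ we have $\mu(t)\to0$, and $f(\cdot,t)\to Q_\lambda e_+$ in $C^\infty_{loc}(0,\infty)$ for some $\lambda>0$. Moreover,
\begin{equation}\label{tail}
|f-e_+|+|f'|\le Cr^{-2}\qquad\text{for }r\ge1,\ t\ge0 .
\end{equation}
\end{prop}

We prove this in Section \ref{s:outer}.

\subsection{The blow-up rate.}

\begin{prop}\label{rate}
Let $\kappa=4/\lambda^2$. Then $\dot\mu/\mu\to-\kappa$ as $t\to\infty$.
\end{prop}

\begin{proof}
Put $z_l=m_l-\kappa Q_{\mu(t)}$ for $l=1,2$, and let $0<r\le1$ and $t\ge1$. We have $\Delta Q_\mu=8(1-Q_\mu)^2Q_\mu/r^2$. Also $|\partial_tQ_\mu|\le C$ by \eqref{mbound}, and $|W_l-8(1-Q_\mu)^2|\le Cr(r+\mu)$ by \eqref{profile}. Hence \eqref{meq} gives
\begin{equation}\label{zeq}
\left|\partial_tz_l-\Delta z_l+\frac{W_l}{r^2}z_l\right|\le C+C\,\frac{r(r+\mu)}{r^2+\mu^2}\le C .
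\end{equation}
Fix $\delta\in(0,1)$. By Proposition \ref{outer}, $z_l(\delta,t)\to4\lambda^2(\lambda^2+\delta^2)^{-2}-\kappa=O(\delta^2)$. By Lemma \ref{MP}, $|z_l|\le C\delta^2$ on $\{r\le\delta\}$ for all large $t$, with $C$ independent of $\delta$. Now apply \eqref{grad} to \eqref{zeq} at $|x|=\mu(t)$, with $\rho=\mu(t)/2$. For large $t$ this gives $|z_l'(\mu(t),t)|\le C(\delta^2+\mu(t)^2)$. Since $\delta$ is arbitrary, $z_l$ and $z_l'$ tend to zero along $r=\mu(t)$.

Along this curve $Q_\mu=Q_\mu'=\frac12$, so $m_1$, $m_2$ and $m_2'$ tend to $\kappa/2$. Also $v=-\frac12$ there, and $u,v'\to\frac12$ by \eqref{profile}. Thus $v_t\to\kappa/2$ by \eqref{ft}. Differentiating $v(\mu(t),t)=-\frac12$ gives $\dot\mu/\mu=-v_t/v'\to-\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Let $\psi=\cA[f-Q_\lambda e_+-(1-Q_\mu)e_-]$, so that
$$
S(A)=B_\lambda+\frac{\mu^2}{r^2}\,iB_\mu i^{-1}+\psi .
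$$
By \eqref{size}, \eqref{profile} and \eqref{tail},
$$
|\psi|+r|\nabla\psi|\le C(r+\mu)\quad(r\le1),\qquad |\psi|+r|\nabla\psi|\le Cr^{-3}\quad(r\ge1).
$$
On each compact annulus $\psi\to0$ in $C^1$, by Proposition \ref{outer}. Hence $\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^2}\to0$.

For $r\le\frac14$ we have $S=ig$, so \eqref{flip} gives $A-\bar B_\mu=S^{-1}\,\cA[f-(1-Q_\mu)e_-]\,S$. Since $|\nabla S|\le C/r$, it follows that
$$
|A-\bar B_\mu|+r|\nabla(A-\bar B_\mu)|\le C(r+\mu).
$$
So $\mu A(\mu y,t)-\bar B_1(y)$ is $O(\mu^2)$ in $L^\infty$ and in $H^1$ on every bounded set.

Finally, replace $A(x,t)$ by $\lambda A(\lambda(x-q),\lambda^2t)$, $S(x)$ by $S(\lambda(x-q))$ and $\mu(t)$ by $\mu(\lambda^2t)/\lambda$. This turns $\lambda$ into $1$ and $\kappa$ into $4$, and proves (1)--(3). Formula \eqref{form} follows from (2), because the middle terms of both formulas tend to zero uniformly on $\{|x-q|\ge\delta\}$. \qed

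\section{Proof of Proposition \ref{inner}}\label{s:inner}

In this section $C$ does not depend on $\eps$ or $T$.

\medskip
{\bf Step 1. Barriers.} We claim that on $[0,T)$
\begin{equation}\label{trap}
u\ge0,\qquad a\le Q_{1/\eps},\qquad b\le1-Q_\eps .
\end{equation}
These inequalities hold at $t=0$. We use the following form of the maximum principle on a compact time interval. Suppose that $z\le0$ initially, that $\limsup z\le0$ as $r\to0$ and as $r\to\infty$, uniformly in time, and that $r^2z_t\le z''-\gamma z$ with $\gamma/r^2$ bounded below on $\{z>0\}$. Then $z\le0$, since for large $K$ the function $e^{-Kt}z$ cannot have a positive maximum.

The first equation of \eqref{sys} is $r^2u_t=u''-4(1+2v^2)u+12v^2$. Taking $z=-u$ gives $u\ge0$.

Next suppose that $u+|v|\le4$ on $[0,t_1]$. By \eqref{sub}, both $z=a-Q_{1/\eps}$ and $z=b-(1-Q_\eps)$ satisfy $r^2z_t\le z''-\gamma z$ there, where $\gamma$ is a bounded difference quotient of $G$. By \eqref{ends}, their limits at the two ends are $0$ or $-\frac13$. Near $r=0$ the first $z$ is negative, and for the second $\gamma$ is close to $G'(1)=4$. So the maximum principle applies, and \eqref{trap} holds on $[0,t_1]$. But \eqref{trap} implies $u+2|v|=3\max(a,b)\le3$. By continuity in time, \eqref{trap} holds on all of $[0,T)$.

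\medskip
{\bf Step 2. The bound for $m_1$ and $m_2$.} On $\frac12\le r\le2$ we have $f_0=0$, and \eqref{trap} gives $u+2|v|\le12\eps^2$. Extend $f$ there by zero to $t<0$. Then \eqref{grad} gives $|f'(1,t)|\le C\eps^2$, so $|m_l(1,t)|\le C\eps^2$. At $t=0$, $m_l$ vanishes for $r\le\frac14$ and is $O(\eps^2)$ for $\frac14\le r\le1$.

Let $\gamma=C\eps^2$ bound these initial and boundary values. Let $N(t)$ be the supremum of $|m_1|$ and $|m_2|$ over $\{0<r\le1\}\times[0,t]$. By \eqref{meq} and Lemma \ref{MP},
$$
N\le3\gamma+N^2/2 .
$$
If $\gamma<\frac18$, this excludes the value $N=4\gamma$. Since $N$ is continuous and $N(0)\le\gamma$, we obtain
\begin{equation}\label{msmall}
|m_1|+|m_2|\le C\eps^2\qquad\text{for }0<r\le1,\ 0\le t<T .
\end{equation}

\medskip
{\bf Step 3. The profile.} Fix $t$, and read \eqref{mdef} as a system of ordinary differential equations on $0<r\le1$. The sum $c=u+v$ tends to $0$ as $r\to0$ and satisfies
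$$
c'=-2(1-v)c+r^2(m_1+m_2).
$$
By \eqref{trap}, $v\le\frac32a\le\frac32\eps^2\le1$. Hence $|c|+|c'|\le C\eps^2r^2$. The function $w=-v$ then satisfies
$$
w'=-2w(1-w)+R,\qquad R=2wc-r^2m_2,\qquad |R|\le C\eps^2r^2 .
$$
For small $\eps$ it follows that $w'\le-\frac14$ wherever $w=\frac12$. Also $w\to1$ as $r\to0$, and $|w|\le6\eps^2$ on $[\frac12,1]$. So $w$ takes the value $\frac12$ at exactly one radius $\mu(t)$, and $\mu<\frac12$. By the implicit function theorem, $\mu$ is smooth.

Let $\bar w=1-Q_\mu$ and $\zeta=w-\bar w$. Then
$$
\zeta'=2(w+\bar w-1)\zeta+R,\qquad\zeta(\mu)=0 .
$$
For $r\ge\mu$ we have $w,\bar w\le\frac12$. The coefficient of $\zeta$ is then non-positive, so $|\zeta|\le Cr^2$. For $r\le\mu$ we have $w\ge\frac12$, so the coefficient is at least $2\bar w-1=\big(\log\frac r{\mu^2+r^2}\big)'$. Integrating backwards from $\mu$ gives
$$
|\zeta(r)|\le\frac{r}{\mu^2+r^2}\int_r^\mu\frac{\mu^2+\rho^2}{\rho}\,C\rho^2\,\frac{d\rho}\rho\le Cr\mu .
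$$
In both ranges $|\zeta'|\le C(|\zeta|+r^2)$. Since $f-\bar we_-=(c+\zeta,-\zeta)$, this proves \eqref{profile}.

\medskip
{\bf Step 4. Global existence.} Apply \eqref{grad} to $m_2$ at $|x|=\mu(t)$, with $\rho=\min(\mu(t)/2,\sqrt t)$. By \eqref{meq} and \eqref{msmall} we may take $K=C\mu(t)^{-2}$, and we get $|m_2'|\le C(1+t^{-1/2})$ at $r=\mu(t)$. By \eqref{ft}, the same bound holds for $v_t$. Since $\dot\mu/\mu=-v_t/v'$ and $v'\ge\frac14$ there, \eqref{mbound} follows.

Suppose that $T<\infty$. Integrating \eqref{mbound} shows that $\mu$ is bounded below by a positive constant on $[0,T)$. By \eqref{profile}, $|f-e_-|/r$ is then bounded for $r\le1$. Since $f$ is bounded, $|\phi|=|f-f_0|/r$ is bounded on $\R^4\times[0,T)$. This contradicts Lemma \ref{local}. \qed

\section{Proof of Proposition \ref{outer}}\label{s:outer}

{\bf Step 1. Two energy identities.} By \eqref{sys},
$$
\partial_t\cE=(f'\cdot f_t)'-r^2|f_t|^2,\qquad r^2f'\cdot f_t=\big(\tfrac12|f'|^2-V(f)\big)' .
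$$
Integrate the first identity against $1$ and against $r^2$. In the latter case, integrate by parts and use the second identity. There are no boundary terms, by \eqref{ends} and the rapid decay of $f_t$. With $I(t)=\int_\R r^2\cE\,ds<\infty$, we find
\begin{equation}\label{energy}
\frac d{dt}\int_\R\cE\,ds=-\int_\R r^2|f_t|^2ds,\qquad \frac{dI}{dt}=-\int_\R r^4|f_t|^2ds .
\end{equation}

\medskip
{\bf Step 2. Decay at infinity.} Let $z=|f-e_+|$. By the Cauchy-Schwarz inequality, $z\le\int_{\log r}^\infty|f'|\,ds\le I(0)^{1/2}/r$. The differential of $\nabla V$ at $e_+$ is $\left(\begin{smallmatrix}12&-8\\-4&8\end{smallmatrix}\right)$, which is self-adjoint for our inner product and has eigenvalues $4$ and $16$. So $\nabla V(f)\cdot(f-e_+)\ge4z^2-Cz^3$. Hence, for some constant $L\ge2$,
$$
r^2z_t\le z''-(4-L/r)z\qquad\text{wherever }z>0 .
$$
On $r\ge2L$, the function $Z=r^{-2}-Lr^{-3}$ satisfies $Z\ge\frac12r^{-2}$ and $Z''-(4-L/r)Z\le0$. A large multiple of $Z$ dominates $z$ at $t=0$ and at $r=2L$, and therefore on the whole region. Thus $z\le Cr^{-2}$. Applying \eqref{grad} with $\rho=r/2$ to $f-f_0$, extended by zero to $t<0$, completes the proof of \eqref{tail}.

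\medskip
{\bf Step 3. Limits along sequences.} Let $t_n\to\infty$. By interior regularity we may pass to a subsequence along which $f(r,t_n+t)$ converges in $C^\infty_{loc}((0,\infty)\times\R)$ and $\mu(t_n)\to\mu_*\ge0$. By \eqref{energy}, the limit $f_*$ is a stationary solution of \eqref{sys}. In this step $u$, $v$ and $b$ refer to $f_*$. By \eqref{profile} and \eqref{tail}, $f_*$ and $f_*'$ are bounded, and $(f_*,f_*')\to(e_+,0)$ as $r\to\infty$.

Suppose that $\mu_*>0$. Then $b\to1$ as $r\to0$, by \eqref{profile}. Consider the bounded function $Y=b'+2b(1-b)$. Since $b''\ge G(b)$ by \eqref{sub},
$$
Y'=b''-G(b)+(2-4b)Y\ge(2-4b)Y .
$$
As $r\to\infty$ we have $b\to-\frac13$, so $Y(s_0)<0$ for some $s_0$. For $s<s_0$ this gives
$$
Y(s)\le Y(s_0)\exp\int_s^{s_0}(4b-2),
$$
which tends to $-\infty$ as $s\to-\infty$. This contradiction shows that $\mu_*=0$. By \eqref{profile}, $f_*\to0$ as $r\to0$.

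Now let $p=(p_1,p_2)$, with $p_1=u'-2(u-v^2)$ and $p_2=v'-2v(1-u)$. The stationary equations read
\begin{equation}\label{peq}
p_1'=-2p_1+4vp_2,\qquad p_2'=-2(1-u)p_2+2vp_1 .
\end{equation}
Thus $(|p|^2)'\le-|p|^2$ for small $r$. Since $p$ is bounded as $s\to-\infty$, it vanishes for small $r$, and hence everywhere. It follows that $(u-v)'=2(1+v)(u-v)$. As $s\to+\infty$ we have $v\to1$ and $u-v\to0$, which forces $u\equiv v$. So $u'=2u(1-u)$, and $u$ goes from $0$ to $1$. Therefore $f_*=Q_\lambda e_+$ for some $\lambda>0$.

\medskip
{\bf Step 4. Uniqueness of the limit.} By \eqref{profile} and \eqref{tail}, $r^2\cE\le C\min(r^2,r^{-2})$ uniformly in time. By dominated convergence and scaling, $I(t_n)\to c_0\lambda^2$, where $c_0>0$ is the value of $\int r^2\cE\,ds$ at $Q_1e_+$. But $I$ is monotone, so $\lambda$ does not depend on the sequence. Hence $f(\cdot,t)\to Q_\lambda e_+$ and $\mu(t)\to0$ as $t\to\infty$. \qed

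\section*{Appendix: The algebraic identities}

(1) By \eqref{sys},
$$
r^2a_t-a''=-4a+4v(2u+v)-\tfrac83v(u^2+uv+v^2).
$$
Put $y=(u-v)/3$, so that $u=a+2y$ and $v=a-y$. The right-hand side becomes
$$
-4a+12(a^2-y^2)-8(a^3-y^3)=-G(a)-4y^2(3-2y).
$$
This is the first line of \eqref{sub}. The second follows because \eqref{sys} is invariant under $v\mapsto-v$.

(2) Let $M_l=r^2m_l$, and define $p_l$ as in Section \ref{s:outer}. Substituting the definitions shows that the right-hand sides of \eqref{sys} can be written in two ways:
\begin{align*}
r^2u_t&=M_1'-2M_1+4vM_2=p_1'+2p_1-4vp_2,\\
r^2v_t&=M_2'-2(1-u)M_2+2vM_1=p_2'+2(1-u)p_2-2vp_1 .
\end{align*}
This gives \eqref{peq}. It also gives \eqref{ft}, because $M_l'-2M_l=r^2m_l'$.

(3) Differentiate \eqref{mdef} in time and insert \eqref{ft}:
\begin{align*}
r^2\partial_tm_1&=u_t'+2u_t-4vv_t=m_1''+2m_1'-8v^2m_1+4M_2m_2,\\
r^2\partial_tm_2&=v_t'+2(1-u)v_t-2vu_t\\
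&=m_2''+2m_2'-4(u^2+v^2)m_2+2M_1m_2+2M_2m_1 .
\end{align*}
Since $r^2\Delta=\partial_s^2+2\partial_s$ on radial functions, this is \eqref{meq}.

\end{document}
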